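\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Bb}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fz}{\mathfrak z}

\begin{document}
\title{The topological factors of substitution shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all topological factors of the shift of a primitive substitution, with no restriction on the lengths of the substitution or on the space carrying the factor. Every factor is either a group rotation or one of finitely many substitution shifts, and the finite list can be computed from the substitution. In particular, a factor which is not totally disconnected is a rotation, and a weakly mixing substitution shift has only finitely many factors. The main step shows that uniformly rigid factors are equicontinuous; it rests on Brouwer's fixed point theorem. We also show that the classification fails for linearly recurrent shifts.
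\end{abstract}

\maketitle

\section{Introduction}
This article is about the collection of all factors of the shift $(X_\theta,\sigma)$ of a primitive aperiodic substitution $\theta$, not necessarily of constant length. A \emph{factor} is a homeomorphism $T$ of a compact metric space $Y$, together with a continuous surjection $\pi:X_\theta\to Y$ satisfying $\pi\sigma=T\pi$. We identify two factors when the factor maps have the same fibres.

Two kinds of factors are familiar. The equicontinuous factors are group rotations. They correspond to the subgroups of the group of eigenvalues, which is described in \cite{Host,FMN}, and they may have positive dimension, as in Rauzy's coding of a toral translation \cite{Rauzy}. The shift factors are the images of sliding block codes. This leaves two questions:
\begin{enumerate}
\item does $(X_\theta,\sigma)$ have factors of any other kind, and
\item can its non-equicontinuous factors be found from $\theta$?
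\end{enumerate}

Our starting point is the work of Bustos-Gajardo, Kellendonk and Yassawi \cite{BKY}, who determine when a constant length substitution shift has an almost automorphic factor or a bijective factor. There the maximal equicontinuous factor is an odometer, so that only shift factors have to be considered, and collaring makes the search finite. Neither reduction is available for general lengths. For instance, an almost automorphic factor could conceivably be a torus which has been only partly cut open, and a weakly mixing substitution shift could conceivably factor onto a homeomorphism of a continuum. Our first result excludes all such factors.

\begin{thm}\label{thm:dichotomy}
Let $\theta$ be a primitive aperiodic substitution. Every factor of $(X_\theta,\sigma)$ is either equicontinuous or conjugate to a primitive aperiodic substitution shift. There are only finitely many factors of the second kind.
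\end{thm}

Our second result answers the second question.

\begin{thm}\label{thm:list}
There is an algorithm which, given a primitive aperiodic substitution $\theta$, produces finitely many sliding block codes on $X_\theta$ such that every factor map from $(X_\theta,\sigma)$ onto a non-equicontinuous system has the same fibres as one of them.
\end{thm}

So for any dynamical property, such as being almost automorphic, tame or bijective, the existence of a non-equicontinuous factor with that property is a question about finitely many explicit substitution shifts. We record some other consequences. A nontrivial system is \emph{prime} if each of its factor maps is constant or injective.

\begin{cor}\label{cor:main}
Let $\theta$ be a primitive aperiodic substitution.
\begin{enumerate}
\item A factor of $(X_\theta,\sigma)$ which is not totally disconnected is a rotation of a compact abelian group. If it is a connected manifold, it is a toral translation.
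\item Every distal factor of $(X_\theta,\sigma)$ is equicontinuous.
\item If $(X_\theta,\sigma)$ is weakly mixing, then it has only finitely many factors, all of them are shifts, and at least one is prime. It is then decidable whether $(X_\theta,\sigma)$ is prime.
\end{enumerate}
\end{cor}

We use two sets of tools. The first is the set of \emph{almost periods} of a factor, that is, the integers $p$ for which $T^p$ is uniformly close to the identity. A connected subset of $Y$ forces such $p$ to exist, and we must show that they occur with bounded gaps. Sliding a window of length $p$ along a sequence yields a connected set of lattice vectors which all represent almost periods. By Brouwer's theorem, a bounded number of additions fills out the convex hull of this set, and self-similarity makes the hull as large as we need. The second tool is flow equivalence. The substitution is a homeomorphism of the suspension of $X_\theta$, and we show that every shift factor is periodic under it, with a computable period.

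It is natural to expect Theorem \ref{thm:dichotomy} to hold for all linearly recurrent shifts, as Durand's finiteness theorem \cite{Durand} does. This is false.

\begin{thm}\label{thm:example}
There is a linearly recurrent shift with a factor which is connected and not equicontinuous.
\end{thm}

We turn to earlier work. Durand, Host and Skau \cite{DHS} proved that a factor of a substitution shift \emph{on a Cantor set} is a substitution shift or an odometer. Durand \cite{Durand} proved that a linearly recurrent shift has finitely many aperiodic shift factors up to conjugacy. These zero-dimensional results have been extended to systems of finite topological rank \cite{DM,GH,Espinoza}. In positive dimension, Host, Kra and Maass \cite{HKM} showed that nilsystem factors of substitution shifts are rotations, and some individual examples, such as Chacon's shift \cite{delJunco}, are known to be prime. We know of no earlier result describing arbitrary factors. As for Theorem \ref{thm:list}, Durand and Leroy \cite{DL} can decide whether one \emph{given} substitution shift is a factor of another. For constant length the candidates can be bounded, see \cite{MY} and \cite[Section 2]{BKY}. To our knowledge no way of listing them was known in general. Our normal form for shift factors, Lemma \ref{lem:normal}, follows Durand's use of return words in \cite{Durand}. We do not consider measure-theoretic factors.

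Section \ref{sec:prelim} fixes notation. In Section \ref{sec:dim} we prove that factors of positive dimension are equicontinuous. In Section \ref{sec:list} we compute the shift factors, and deduce Theorems \ref{thm:dichotomy} and \ref{thm:list} and Corollary \ref{cor:main}. Section \ref{sec:example} contains the example of Theorem \ref{thm:example}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Substitutions}
Let $\theta$ be a primitive substitution on an alphabet $\Aa$ with $d$ letters. A word is \emph{allowed} if it occurs in some $\theta^n(a)$, and $X=X_\theta\subset\Aa^\Z$ is the set of sequences whose subwords are allowed. The system $(X,\sigma)$ is minimal and uniquely ergodic. We assume that $\theta$ is \emph{aperiodic}, meaning that $X$ is infinite. We need two standard results.
\begin{itemize}
\item \emph{Proper models} \cite{DHS,DL}. From $\theta$ one can compute a primitive substitution whose images all begin with the same letter $\fa$ and all end with the same letter $\fz$, together with a conjugacy between the two shifts.
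\item \emph{Recognisability} \cite{Mosse}. For each $n$, every $z\in X$ can be written in exactly one way as $z=\sigma^i\theta^n(x)$ with $x\in X$ and $0\le i<|\theta^n(x_0)|$. The pair $(i,x)$ depends continuously on $z$.
\end{itemize}
By the first, and after passing to a power, we may assume throughout Sections \ref{sec:prelim}--\ref{sec:list} that \emph{each $\theta(a)$ begins with $\fa$, ends with $\fz$, and contains every letter}. Put
\[
h_n(a)=|\theta^n(a)|,\qquad H_n=\max_a h_n(a),\qquad \ell_n=\min_a h_{n-1}(a).
\]
For $n\ge2$ we have $\ell_n\ge H_{n-2}$ and $H_n\le H_2H_{n-2}$. Hence
\begin{equation}\label{eq:agree}
H_n\le H_2\,\ell_n,\quad\text{and all the sequences $\theta^n(x)$, $x\in X$, agree on $[-\ell_n,\ell_n)$.}
\end{equation}

A shift is \emph{linearly recurrent} with constant $K$ if each of its words of length $m$ occurs in each of its words of length $Km$. It then has at most $Km$ words of length $m$. Our shift $X$ is linearly recurrent with $K=2H_4$. Indeed, every allowed two-letter word occurs in every $\theta^2(a)$. So if $n$ is least with $\min_ah_n(a)\ge m$, then every allowed word of length $m$ occurs in every $\theta^{n+2}(a)$, and $H_{n+2}\le H_4m$.

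\subsection{Letter counts}
Let $[w]\in\Z^\Aa$ be the vector which counts the letters of the word $w$, and let $M$ be the matrix with $[\theta(w)]=M[w]$. We give $\R^\Aa$ the $\ell^1$ norm $|\cdot|$, and linear functionals the dual norm. We write $\xi(w)$ for $\xi([w])$, and regard $h_n$ as a linear functional. Let $\mu$ be the vector of letter frequencies, so that $M\mu=\lambda\mu$ with $\lambda>1$. A real functional $\xi$ is \emph{stable} if $\xi M^k\to0$. Stable functionals form a vector space, and they vanish on $\mu$. The following facts are well known.

\begin{lem}\label{lem:stable}
There is a constant $C_1$ such that $|\xi(w)|\le C_1|\xi|$ for all stable $\xi$ and all allowed $w$. If $\xi$ is not stable, then $\inf_k|\xi M^k|>0$.
\end{lem}
\begin{proof}
A nonempty allowed word has the form $s\,\theta(w')\,t$, with $w'$ allowed and shorter, and $|s|+|t|\le2H_1$. Thus $[w]=\sum_kM^kv_k$ with $|v_k|\le2H_1$. The first claim follows because $\xi\mapsto\xi M$ has spectral radius less than $1$ on the stable functionals.

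If $\xi$ is not stable, this map has an eigenvalue $\beta$ with $|\beta|\ge1$ on the complex span of the $\xi M^k$. Take a nonzero linear form $\Lambda$ on the span with $\Lambda(\xi'M)=\beta\Lambda(\xi')$ for all $\xi'$. Then $\Lambda(\xi)\neq0$ and $|\Lambda(\xi M^k)|\ge|\Lambda(\xi)|$ for all $k$.
\end{proof}

\subsection{Almost periods}
Let $\pi:(X,\sigma)\to(Y,T)$ be a factor map and let $\rho$ be a metric on $Y$. For $x,x'\in X$ we abbreviate $\rho(\pi x,\pi x')$ to $\rho(x,x')$. Set
\[
\eta(m)=\sup\{\rho(x,x'):x_{[-m,m]}=x'_{[-m,m]}\},\qquad \|p\|=\max_{y\in Y}\rho(T^py,y).
\]
Then $\eta(m)\to0$, $\|-p\|=\|p\|$ and $\|p+q\|\le\|p\|+\|q\|$. Following \cite{GM}, we call $Y$ \emph{uniformly rigid} if $\liminf_{p\to\infty}\|p\|=0$.

If $\{p:\|p\|\le\eps\}$ has bounded gaps for every $\eps>0$, then $Y$ is equicontinuous. This follows from the inequality $\rho(T^{p+j}y,T^{p+j}y')\le2\|p\|+\rho(T^jy,T^jy')$.

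\section{Factors of positive dimension}\label{sec:dim}
In this section we fix a factor $(Y,T)$ of $(X,\sigma)$. We show that $Y$ is uniformly rigid if it is not totally disconnected (Proposition \ref{prop:rigid}), and that it is equicontinuous if it is uniformly rigid (Theorem \ref{thm:rigid}).

\subsection{Connected sets produce almost periods}
This step uses only linear recurrence, which lets us detect an almost period on a single orbit segment.

\begin{lem}\label{lem:local}
Let $0<p\le m$ and $x\in X$. If $\rho(\sigma^{i+p}x,\sigma^ix)\le\eps$ for $0\le i<5Km$, then $\|p\|\le\eps+2\eta(m)$.
\end{lem}
\begin{proof}
For $z\in X$, the word $z_{[-2m,2m]}$ occurs in $x$ centred at some $i\in[0,5Km)$. Then $\rho(z,\sigma^ix)$ and $\rho(\sigma^pz,\sigma^{i+p}x)$ are both at most $\eta(m)$.
\end{proof}

\begin{prop}\label{prop:rigid}
If $Y$ is not totally disconnected, then it is uniformly rigid.
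\end{prop}
\begin{proof}
Let $Y_0\subset Y$ be connected, and let $0<\eps<\operatorname{diam}Y_0$. Put $J=9K^2$, choose $m$ with $\eta(m)<\eps/(2J)$, and put $N=5Km$. Consider the metric
\[
D(y,y')=\max_{0\le i<N}\rho(T^iy,T^iy').
\]
Fix $y_0\in Y_0$. By the intermediate value theorem there are $y_1,\dots,y_J\in Y_0$ with $D(y_0,y_j)=j\eps/(2J)$. Thus
\[
\eps/(2J)\le D(y_i,y_j)\le\eps\qquad(i\ne j).
\]
Choose $x^{(j)}\in\pi^{-1}(y_j)$, and consider the words
\[
(\sigma^sx^{(j)})_{[-2m,N+2m)},\qquad 0\le j\le J,\quad 0\le s<m.
\]
They have length at most $9Km$, so at most $Jm$ of them are distinct. Hence two different pairs $(i,s)$ and $(j,s')$, with $s\ge s'$, give the same word. Put $p=s-s'$. Then $\sigma^px^{(i)}$ and $x^{(j)}$ agree on $[-m,N+m)$, so that $D(T^py_i,y_j)\le\eta(m)$.

If $p=0$, this forces $i=j$, and the pairs are not different. So $p>0$. Now $D(T^py_i,y_i)\le\eps+\eta(m)$, and Lemma \ref{lem:local} gives $\|p\|\le\eps+3\eta(m)\le2\eps$. Finally, $Y$ is infinite and minimal, so no nonzero integer has norm $0$. Therefore $p\to\infty$ as $\eps\to0$.
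\end{proof}

\subsection{Almost periods and letter counts}
We measure how well $Y$ distinguishes the points of $\theta^n(X)$, over times comparable to $H_n$, by
\[
\eps_n=\sup\{\rho(\sigma^i\theta^nx,\sigma^i\theta^nx'):x,x'\in X,\ |i|\le2H_n\}.
\]

\begin{lem}\label{lem:eps}
If $Y$ is uniformly rigid, then $\liminf_n\eps_n=0$.
\end{lem}
\begin{proof}
For large $p$, let $n$ be least with $\ell_n>2p$. By \eqref{eq:agree}, $H_n\le H_1H_{n-1}\le2H_1H_2p$. If $|i|\le2H_n$, write $i=kp+j$ with $0\le j<p$ and $|k|\le4H_1H_2+1$. The sequences $\sigma^j\theta^nx$ and $\sigma^j\theta^nx'$ agree on $[-p,p]$. Hence
\[
\eps_n\le\eta(p)+2(4H_1H_2+1)\|p\|.
\]
Now let $p\to\infty$ with $\|p\|\to0$.
\end{proof}

\begin{definition}
For $p\ge0$, the \emph{slice} of level $n$ at $p$ is the finite set
\[
S_n(p)=\{[w]: w\text{ is allowed and }|h_n(w)-p|\le H_n\}\subset\Z^\Aa.
\]
\end{definition}

The next lemma says that $p$ is an almost period exactly when all the remainders $p-h_n(v)$, $v\in S_n(p)$, are. It is essential that the errors do not depend on $p$.

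\begin{lem}\label{lem:slice}
Let $n\ge1$ and $p\ge0$.
\begin{enumerate}
\item $\|p-h_n(v)\|\le\|p\|+2\eps_n$ for all $v\in S_n(p)$.
\item $\|p\|\le\eps_n+\max_{v\in S_n(p)}\|p-h_n(v)\|$.
\item $\|h_n(v)\|\le2|v|\eps_n$ for all $v\in\Z^\Aa$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $x_{[0,\infty)}$ begins with a word $w$ such that $[w]\in S_n(p)$. Put $x'=\sigma^{|w|}x$ and $q=p-h_n(w)$. Then $|q|\le H_n$ and
\begin{equation}\label{eq:shift}
\sigma^p\theta^nx=\sigma^q\theta^nx'.
\end{equation}
Let $z\in X$, and write $z=\sigma^i\theta^nx''$ with $0\le i<H_n$.

For (1), take any such $x$ with $[w]=v$. In the chain
\[
\sigma^qz,\qquad \sigma^{i+q}\theta^nx'=\sigma^{i+p}\theta^nx,\qquad\sigma^i\theta^nx,\qquad z
\]
the successive distances are at most $\eps_n$, $\|p\|$ and $\eps_n$.

For (2), take $x=x''$, which has a suitable prefix $w$. By \eqref{eq:shift}, $\sigma^pz=\sigma^{i+q}\theta^nx'$. This point is within $\|q\|$ of $\sigma^i\theta^nx'$, which is within $\eps_n$ of $z$.

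For (3), apply (1) with $p=0$ to single letters, and use subadditivity.
\end{proof}

We call two points of $\Z^\Aa$ \emph{adjacent} if their distance is $1$. A subset of $\Z^\Aa$ is \emph{connected} if it is connected for this adjacency. The following sliding argument is familiar from the study of two-letter substitutions; compare \cite{KSS}.

\begin{lem}\label{lem:connected}
Every slice is connected.
\end{lem}
\begin{proof}
Fix $x\in X$; it contains every allowed word. Call $[i,j)$, $i\le j$, a window if $|h_n(x_{[i,j)})-p|\le H_n$. If $h_n(x_{[i,j)})\le p$, then $[i,j+1)$ is again a window. Otherwise $[i+1,j)$ is. By such moves we can bring the left end of a window to any position further to the right. Two windows with the same left end are joined by moving the right end one step at a time. Each move changes the letter count to an adjacent one.
\end{proof}

\subsection{Sums of connected sets}
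The next lemma is a quantitative form of the fact that an arcwise connected subgroup of $\R^d$ is a subspace. The use of Brouwer's theorem for this purpose is classical; compare \cite{Yamabe}.

\begin{lem}\label{lem:convex}
Let $\Gamma\subset\Z^d$ be connected, with $0\in\Gamma=-\Gamma$. Every $u\in\conv\Gamma$ is within distance $d$ of a sum of at most $d(d+2)$ elements of $\Gamma$.
\end{lem}
\begin{proof}
We may assume that $\Gamma$ is finite. Let $V$ be its span and $k=\dim V$. Choose a basis $v_1,\dots,v_k\in\Gamma$ of $V$ which spans a parallelepiped of the largest possible volume, and use it to identify $V$ with $\R^k$. By Cramer's rule, $\conv\Gamma\subset[-1,1]^k$.

Let $\gamma_i:[0,1]\to\conv\Gamma$ be a polygonal path from $0$ to $v_i$ whose successive vertices are adjacent points of $\Gamma$. Extend it to $\R$ by $\gamma_i(t+1)=\gamma_i(t)+v_i$. Then
\[
\gamma_1(t_1)+\dots+\gamma_k(t_k)=t+b(t),\qquad t\in\R^k,
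\]
with $b$ continuous and bounded. The map $t\mapsto u-b(t)$ sends a large closed ball to itself, so it has a fixed point. Separating its coordinates into integer and fractional parts, we obtain
\[
u=\sum_{i=1}^k\gamma_i(s_i)+\sum_{i=1}^km_iv_i,\qquad s_i\in[0,1),\quad m_i\in\Z.
\]
Comparing coordinates gives $|m_i|\le k+1$. Each $\gamma_i(s_i)$ is within distance $1$ of $\Gamma$ in the original norm, and the lemma follows.
\end{proof}

\subsection{Uniformly rigid factors}
Assume now that $Y$ is uniformly rigid. For $n\ge2$ and $\eps>0$ define
\begin{align*}
\Gamma_{n,\eps}&=\bigcup_{p\ge0,\ \|p\|\le\eps}\bigl(S_n(p)-S_n(p)\bigr),\\
V_n&=\{v\in\R^\Aa:h_n(v)=0\text{ and }\xi(v)=0\text{ for all stable }\xi\}.
\end{align*}
Each set $S_n(p)-S_n(p)$ is symmetric, contains $0$, and is connected by Lemma \ref{lem:connected}. So the same is true of $\Gamma_{n,\eps}$.

\begin{lem}\label{lem:hull}
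The closure of $\conv\Gamma_{n,\eps}$ contains $V_n$.
\end{lem}
\begin{proof}
By symmetry and the separation theorem, it suffices to show that a functional $\xi$ which is bounded on $\Gamma_{n,\eps}$ vanishes on $V_n$. The functional $h_n$ is bounded on $\Gamma_{n,\eps}$ and vanishes on $V_n$. Subtracting a multiple of it, we may assume that $\xi(\mu)=0$. We show that $\xi$ is then stable.

Suppose that it is not. By Lemma \ref{lem:stable} there is $c>0$ such that for each $k$ some letter $a$ has $|\xi(\theta^ka)|\ge2c$. Since $\theta(\fa)$ contains $a$, it has a prefix $w$ with $|\xi(\theta^kw)|\ge c$. Using Lemma \ref{lem:eps}, and replacing $\xi$ by $-\xi$ if necessary, we find positive integers $k_j$ and prefixes $w_j$ of $\theta(\fa)$, for $j\ge1$, such that
\[
k_{j+1}\ge k_j+3,\qquad \xi(\theta^{k_j}w_j)\ge c,\qquad 2H_1\sum_j\eps_{n+k_j}\le\eps.
\]
Put
\[
W_r=\theta^{k_r}(w_r)\cdots\theta^{k_2}(w_2)\,\theta^{k_1}(w_1).
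\]
We claim that $W_r$ is a prefix of $\theta^{k_r+2}(\fa)$, and so is allowed. As $w_r$ is a proper prefix of $\theta^2(\fa)$, the word $\theta^{k_r+2}(\fa)$ begins with $\theta^{k_r}(w_r)\theta^{k_r-1}(\fa)$. Moreover $\theta^{k_r-1}(\fa)$ begins with $\theta^{k_{r-1}+2}(\fa)$. The claim follows by induction.

Let $p=h_n(W_r)=\sum_{j\le r}h_{n+k_j}(w_j)$. Then $\|p\|\le\eps$ by Lemma \ref{lem:slice}(3). Also $[W_r]\in S_n(p)$ and $\xi(W_r)\ge rc$. On the other hand, cut the right half of some $x\in X$ into consecutive words $w'$ with $p\le h_n(w')\le p+H_n$. These words have bounded length, and the average of $\xi$ along $x$ is $\xi(\mu)=0$. So one of them has $\xi(w')\le1$. Hence $\xi$ is at least $rc-1$ at the point $[W_r]-[w']$ of $\Gamma_{n,\eps}$. As $r$ is arbitrary, this is a contradiction.
\end{proof}

\begin{thm}\label{thm:rigid}
A uniformly rigid factor of a primitive substitution shift is equicontinuous.
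\end{thm}
\begin{proof}
The constants $C_i$ below depend only on $\theta$. Let $\eps>0$. By Lemma \ref{lem:eps} there is $n\ge2$ with $\eps_n\le\eps$. Write $\Gamma=\Gamma_{n,\eps}$. By Lemma \ref{lem:slice}(1),
\begin{equation}\label{eq:gamma}
\|h_n(v)\|\le6\eps\qquad\text{for all }v\in\Gamma.
\end{equation}

Let $w$ be any allowed word, let $p=h_n(w)$, and let $[w']\in S_n(p)$. Put $v=[w]-[w']$, so that $|h_n(v)|\le H_n$. We first show that $v$ is close to $V_n$. By Lemma \ref{lem:stable} and duality, there is a vector $e$ on which all stable functionals vanish, with $|v-e|\le2C_1$. Then $|h_n(e)|\le(2C_1+1)H_n$, while $h_n(\mu)\ge\ell_n\ge H_n/H_2$. Therefore
\[
e-\frac{h_n(e)}{h_n(\mu)}\,\mu
\]
is a point of $V_n$ at distance at most $C_2$ from $v$.

By Lemmas \ref{lem:hull} and \ref{lem:convex}, $v$ is the sum of at most $d(d+2)$ elements of $\Gamma$ and one vector of norm at most $C_2+d+1$. The latter has integer coordinates, since all the other terms do. So \eqref{eq:gamma} and Lemma \ref{lem:slice}(3) give
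\[
\|p-h_n(w')\|=\|h_n(v)\|\le C_3\eps.
\]
This holds for every $[w']\in S_n(p)$. By Lemma \ref{lem:slice}(2), $\|h_n(w)\|\le(C_3+1)\eps$.

As $w$ ranges over the allowed words, the integers $\pm h_n(w)$ have gaps at most $H_n$. Since $\eps$ was arbitrary, $Y$ is equicontinuous.
\end{proof}

\section{Computing the shift factors}\label{sec:list}
At any sufficiently high level $n$, a shift factor is described by a morphism of bounded size. The difficulty is that the level depends on the radius of the factor map, which we do not know. We show that the level matters only modulo a computable integer.

\subsection{Flow maps}
For a shift $Z$, let $\Sigma Z$ be its suspension $Z\times[0,1]/((z,1)\sim(\sigma z,0))$, with flow $\Phi$.

\begin{definition}
A \emph{flow map} is a continuous surjection $F:\Sigma Z\to\Sigma Z'$ such that $F(\Phi_tz)=\Phi_{c(z,t)}F(z)$, where $c$ is continuous and each $c(z,\cdot)$ is an increasing homeomorphism of $\R$ fixing $0$. For flow maps $F,F'$ with domain $\Sigma X$, we write $F\approx F'$ if there are a bijective flow map $G$ and a continuous $u:\Sigma X\to\R$ with
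\begin{equation}\label{eq:equiv}
GF(z)=\Phi_{u(z)}F'(z)\qquad\text{for all }z\in\Sigma X.
\end{equation}
\end{definition}

Compositions of flow maps, and inverses of bijective ones, are flow maps. It follows that $\approx$ is an equivalence relation. It is preserved by composing on the right with a flow map $\Sigma X\to\Sigma X$.

A factor map $\pi$ onto a shift gives the flow map $\hat\pi(x,t)=(\pi x,t)$. A morphism $\psi$ which sends letters to nonempty words gives the flow map
\[
\hat\psi(x,t)=\Phi_{t|\psi(x_0)|}(\psi(x),0),\qquad 0\le t\le1,
\]
onto the suspension of the shift generated by its image. By recognisability, $\hat\theta:\Sigma X\to\Sigma X$ is bijective.

\begin{lem}\label{lem:fibres}
Let $\pi$ and $\pi'$ be factor maps from $X$ onto shifts, with $\pi(X)$ infinite. If $\hat\pi\approx\hat\pi'$, then $\pi$ and $\pi'$ have the same fibres.
\end{lem}
\begin{proof}
Take $G$ and $u$ as in \eqref{eq:equiv}, and let $c$ be the function belonging to $G$. The suspension of $\pi(X)$ has no closed orbits, so neither has that of $\pi'(X)$. Evaluating \eqref{eq:equiv} at $z$ and at $\Phi_tz$ therefore gives
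\[
t+u(\Phi_tz)-u(z)=c(\hat\pi z,t).
\]
If $\hat\pi z=\hat\pi z'$, we get $u(\Phi_tz)-u(z)=u(\Phi_tz')-u(z')$ for all $t$. Take the supremum over $t$. Both orbits are dense, so $u(z)=u(z')$. Now \eqref{eq:equiv} gives $\hat\pi'z=\hat\pi'z'$. The converse follows by symmetry.
\end{proof}

\subsection{A normal form for shift factors}
\begin{definition}
An \emph{admissible triple} $(\psi,n,r)$ consists of a morphism $\psi:\Aa\to\Bb^+$, an integer $n\ge1$, and positive integers $r(b)$, $b\in\Bb$, such that $r(\psi(a))=h_n(a)$ for all $a\in\Aa$. Here $r$ is extended additively to words.
\end{definition}

Given such a triple, let $\kappa$ be the morphism $b\mapsto(b,1)(b,2)\cdots(b,r(b))$. The words $\kappa\psi(a)$ and $\theta^n(a)$ have the same length. By recognisability, the formula
\[
g_{\psi,n,r}(\sigma^i\theta^nx)=\sigma^i\kappa\psi(x)
\]
defines a sliding block code $g=g_{\psi,n,r}$ on $X$. Its local rule can be computed by trying larger and larger radii.

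Both $\hat g\hat\theta^n$ and $\hat\kappa\hat\psi$ map $\{x\}\times[0,1]$ increasingly onto the orbit segment of length $h_n(x_0)$ which starts at $(\kappa\psi(x),0)$. So they differ by a continuous displacement along the flow. As $\hat\kappa$ is bijective, we obtain
\begin{equation}\label{eq:triple}
\hat g_{\psi,n,r}\,\hat\theta^n\approx\hat\psi.
\end{equation}

Let $C_0=3KH_2$. Let $\Psi$ be the finite set of morphisms $\psi$ for which each $\psi(a)$ is a nonempty word of length at most $C_0$ over $\{1,\dots,dC_0\}$. For $\psi\in\Psi$ we take $\Bb$ to be the set of letters which occur in its images.

\begin{lem}\label{lem:normal}
Let $\pi$ be a factor map from $X$ onto an infinite shift. For every sufficiently large $n$ there is an admissible triple $(\psi,n,r)$, with $\psi\in\Psi$ and $r\ge H_n/C_0$, such that $g_{\psi,n,r}$ and $\pi$ have the same fibres.
\end{lem}
\begin{proof}
Let $R$ be the radius of $\pi$, let $m=\lfloor\ell_n/2\rfloor$, and suppose that $m\ge R$. By \eqref{eq:agree}, the word $U=(\pi\theta^nx)_{[0,m)}$ does not depend on $x\in X$. Cut each $y\in\pi(X)$ at the starting points of the occurrences of $U$. Let $\Bb$ be the finite set of words which arise as pieces, and put $r(b)=|b|$.

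If $x_0=a$, then $\theta^n(x)$ is determined by $a$ on $[-\ell_n,h_n(a)+\ell_n)$. So $\pi\theta^n(x)$ is determined by $a$ on $[0,h_n(a)+m)$, and it has cuts at $0$ and at $h_n(a)$. Let $\psi(a)\in\Bb^+$ be the list of pieces between these two cuts. Then $(\psi,n,r)$ is admissible. The sequence $g_{\psi,n,r}(z)$ records, at each position, the piece of $\pi(z)$ containing that position and the place within the piece. It determines $\pi(z)$ and is determined by it, so the two maps have the same fibres.

It remains to bound the length $p$ of a piece from below. Suppose that $K(p+1+2R)\le m$. Then $U$ has period $p$. It is also the image of an allowed word of length $m+2R$, and this word contains every allowed word of length $p+1+2R$. So every word of length $p+1$ of $\pi(X)$ occurs in $U$, and $\sigma^p$ is the identity on $\pi(X)$. This is impossible. Thus $p>m/K-2R-1$, and for large $n$ we get $p\ge\ell_n/(3K)\ge H_n/C_0$. In particular $|\psi(a)|\le C_0$, and after renaming the pieces we have $\psi\in\Psi$.
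\end{proof}

Fix a positive multiple $q$ of $|\Psi|!$ such that no ratio of two distinct nonzero eigenvalues of $M^q$ is a root of unity. Such a $q$ can be computed.

\begin{lem}\label{lem:period}
Let $\pi$ be a factor map from $X$ onto an infinite shift, with the same fibres as $g_{\psi,n,r}$, where $q$ divides $n$. If $(\psi,n',r')$ is any admissible triple with the same morphism $\psi$ and with $q$ dividing $n'$, then $g_{\psi,n',r'}$ also has the same fibres as $\pi$.
\end{lem}
\begin{proof}
Factor maps with the same fibres differ by a conjugacy, so they give equivalent flow maps. By Lemma \ref{lem:normal} and \eqref{eq:triple}, the flow maps $\hat\pi\hat\theta^k$ with $k$ large lie in at most $|\Psi|$ equivalence classes. So two of them, with exponents differing by some $1\le j\le|\Psi|$, are equivalent. Since $\hat\theta$ is bijective, we get $\hat\pi\hat\theta^j\approx\hat\pi$, and hence $\hat\pi\hat\theta^q\approx\hat\pi$. Using \eqref{eq:triple} twice,
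\[
\hat g_{\psi,n',r'}\,\hat\theta^{n'}\approx\hat\psi\approx\hat\pi\hat\theta^n\approx\hat\pi\hat\theta^{n'}.
\]
Cancel $\hat\theta^{n'}$ and apply Lemma \ref{lem:fibres}.
\end{proof}

\subsection{The algorithm}
For $\psi\in\Psi$, let $L_\psi:\R^\Bb\to\R^\Aa$ be the linear map $r\mapsto(r(\psi(a)))_a$. Let $h_\infty=\lim_n h_n/H_n$. This is the normalised left Perron--Frobenius eigenvector of $M$, so its entries are algebraic. We call $\psi$ \emph{viable} if
\begin{enumerate}
\item[(i)] $h_\infty=L_\psi r_\infty$ for some strictly positive $r_\infty\in\R^\Bb$, and
\item[(ii)] $h_n\in L_\psi(\Z^\Bb)$ for infinitely many multiples $n$ of $q$.
\end{enumerate}

\begin{lem}\label{lem:viable}
Viability is decidable. If $\psi$ is viable, then there is an admissible triple $(\psi,n,r)$ with $q$ dividing $n$.
\end{lem}
\begin{proof}
Condition (i) is a linear programme over the real algebraic numbers. Membership of the lattice $L_\psi(\Z^\Bb)$ is given by finitely many integer linear equations and congruences. Substituting $h_{jq}$ into one of the linear forms gives a linear recurrence sequence in $j$, of order at most $d$. By the Skolem--Mahler--Lech theorem \cite{Lech}, if it has infinitely many zeros then it vanishes on an infinite arithmetic progression. By the choice of $q$ it then vanishes for all $j\ge d$, and this can be tested on $d\le j<2d$. The congruences can be tested because $h_{jq}$ is eventually periodic modulo any integer, with computable period and preperiod. So (ii) is decidable.

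Let $\psi$ be viable, and let $n\to\infty$ as in (ii). The vector $h_n-H_nh_\infty$ is $o(H_n)$ and lies in the range of $L_\psi$. So the equation $L_\psi r=h_n$ has a real solution $H_nr_\infty+o(H_n)$. It also has an integer solution, and the kernel of $L_\psi$ is a rational subspace. Hence there is an integer solution at bounded distance from the real one, and for large $n$ it is strictly positive.
\end{proof}

\begin{prop}\label{prop:list}
One can compute at most $|\Psi|$ sliding block codes on $X$ such that every factor map from $X$ onto an infinite shift has the same fibres as one of them.
\end{prop}
\begin{proof}
For each viable $\psi\in\Psi$, search for an admissible triple $(\psi,n',r')$ with $q$ dividing $n'$, and output $g_{\psi,n',r'}$. This procedure stops by Lemma \ref{lem:viable}.

Let $\pi$ be a factor map onto an infinite shift. Some $\psi\in\Psi$ is produced by Lemma \ref{lem:normal} for infinitely many multiples $n$ of $q$. It satisfies (ii). The corresponding vectors $r/H_n$ have entries in $[1/C_0,1]$, and any limit point shows that (i) holds. So $\psi$ is viable. By Lemma \ref{lem:period}, the code which was output for $\psi$ has the same fibres as $\pi$.
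\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorems \ref{thm:dichotomy} and \ref{thm:list}]
Let $\pi:X\to Y$ be a factor map with $Y$ not equicontinuous. By Proposition \ref{prop:rigid} and Theorem \ref{thm:rigid}, $Y$ is totally disconnected. Choose a refining sequence of finite clopen partitions of $Y$ whose diameters tend to $0$. Coding orbits by them gives shift factors $Y_k$ of $X$ with inverse limit $Y$. If every $Y_k$ were finite, $Y$ would be equicontinuous. So $Y_k$ is infinite for large $k$.

By Proposition \ref{prop:list}, the maps $X\to Y_k$ define only finitely many partitions of $X$ into fibres. These partitions refine one another, so they are eventually equal, and then they are the partition into fibres of $\pi$. Hence $Y$ is conjugate to an infinite shift, and $\pi$ has the same fibres as one of the codes of Proposition \ref{prop:list}. Finally, an infinite shift factor of a primitive substitution shift is conjugate to a primitive substitution shift \cite{DHS}.
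\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
A minimal equicontinuous system is a rotation of a compact abelian group, and such a group is a torus if it is a connected manifold. This gives (1). Statement (2) holds because an infinite shift contains a pair of distinct asymptotic points.

For (3), note that the only equicontinuous factor is now the trivial one. So there are finitely many factors, and a nontrivial factor whose partition into fibres is maximally coarse is prime. The system $X$ is prime exactly when each code of Theorem \ref{thm:list} is constant or injective, and being constant can be read from the local rule. Every factor map from $X$ to itself is injective \cite{Durand}, so a code is injective exactly when its image is conjugate to $X$. The image is a minimal morphic shift, and conjugacy of such shifts is decidable \cite{DL}.
\end{proof}

\section{A linearly recurrent shift with a factor of a third kind}\label{sec:example}
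The proof of Theorem \ref{thm:rigid} used Lemma \ref{lem:stable}: the values of a functional on the words $\theta^k(a)$ either decay exponentially or stay away from zero. If the substitution may change from level to level, these values can tend to zero without being summable. Bressaud, Durand and Maass \cite{BDM} use this to produce discontinuous eigenfunctions. We combine it with an approximation scheme in the spirit of Anosov and Katok \cite{AK}.

\subsection{The shift}
Consider the Fibonacci and period doubling substitutions
\[
\varphi:\ a\mapsto ab,\ b\mapsto a,\qquad\qquad\tau:\ a\mapsto ab,\ b\mapsto aa.
\]
We will choose a sequence $\zeta_1,\zeta_2,\dots$ in $\{\varphi,\tau\}$ of the form
\begin{equation}\label{eq:directive}
\varphi^{3m_0+2}\ \ \tau^{L_0}\varphi^{3m_1}\ \ \tau^{L_1}\varphi^{3m_2}\ \cdots,\qquad m_k\ge1,\quad L_k\ge2\text{ even}.
\end{equation}
The \emph{tiles of level $n$} are the words $\zeta_1\cdots\zeta_n(a)$ and $\zeta_1\cdots\zeta_n(b)$. Let $Z$ be the shift whose words are the subwords of tiles.

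The ratio of the lengths of any two tiles of the same or of consecutive levels is bounded. Two tiles of type $b$ are never adjacent, and every tile of level $n+4$ contains the patterns $aa$, $ab$ and $ba$ of level $n$. As in Section \ref{sec:prelim}, it follows that $Z$ is linearly recurrent.

The patterns $aab$ and $aba$ occur at every level. Since $\varphi$ and $\tau$ are injective, they give distinct words of the same length with a long common prefix. So $Z$ is aperiodic. Morphisms on two letters are recognisable at aperiodic points \cite[Theorem 3.1]{BSTY}. Thus each point of $Z$ is cut into tiles of level $n$ in a unique and locally determined way.

Let $n_k$ be the level at which the block $\tau^{L_k}$ begins, and let $(x_k,y_k)$ be the lengths of the two tiles of that level. The substitution $\tau$ acts on lengths by $(x,y)\mapsto(x+y,2x)$, and $\varphi^3$ acts by $(x,y)\mapsto(3x+2y,2x+y)$. Starting from the lengths $(3,2)$ given by $\varphi^2$, we see that $x_k$ is odd, $y_k$ is even, $\gcd(x_k,y_k)=1$ and $y_k\le x_k\le2y_k$.

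\begin{lem}\label{lem:wm}
If $L_k>x_k+y_k$ for all $k$, then $Z$ has no nontrivial equicontinuous factor.
\end{lem}
\begin{proof}
Let $e^{2\pi i\alpha}$ be the eigenvalue of a continuous eigenfunction of modulus $1$. All points with a cut of level $n$ at the origin begin with the same long word. Shifting to the middle of this word shows that the eigenfunction is nearly constant on these points. So for large $k$, the number $\alpha s$ is within less than $1/10$ of an integer whenever $s$ is the distance between two cuts of level $n_k$.

Fix such a $k$ and put $L=L_k$. Let $\xi(a),\xi(b)\in(-1/10,1/10)$ be congruent to $\alpha x_k$ and $\alpha y_k$ modulo $1$. By induction on the length of $w$, we have $|\xi(w)|<1/10$ for every pattern $w$ which occurs at level $n_k$.

Write $\xi(a)=u+v$ and $\xi(b)=u-2v$. Then $|v|<1/15$ and $\xi(\tau^ja)=2^ju+(-1)^jv$. Taking $j=L$ gives $2^L|u|<1/6$. Since $\tau^2(a)$ ends in $aa$, the word $a\,\tau^2(a)\cdots\tau^{L-2}(a)$ is a suffix of $\tau^L(a)$. The value of $\xi$ on it is $u(2^L-1)/3+vL/2$, so $|v|<1/(3L)$. Hence $|\xi(a)|,|\xi(b)|<1/L$.

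The integer $\xi(a)y_k-\xi(b)x_k$ therefore has modulus less than $1$, and vanishes. So $\xi$ is a multiple of the length. Being bounded, it is zero. As $x_k$ and $y_k$ are coprime, $\alpha\in\Z$.
\end{proof}

\subsection{The factor}
Let $A$ and $B$ be words with complex entries whose lengths are those of the two tiles of level $n$. Writing them over the tiles defines a continuous function on $Z$. The \emph{defect} of the pair is $\|AB-BA\|_\infty$. The same function is described at level $n+1$ by the pair $(AB,A)$ if $\zeta_{n+1}=\varphi$, and by $(AB,AA)$ if $\zeta_{n+1}=\tau$.

\begin{lem}\label{lem:defect}
Suppose that $(A,B)$ has defect at most $\delta$, and that $|B|\le|A|\le2|B|$.
\begin{enumerate}
\item Every right-infinite concatenation of $A$ and $B$ changes by at most $16\delta$, in the supremum norm, when it is shifted by $|A|$ or by $|B|$.
\item For every even $L\geq2$, the pair obtained after $L$ steps $\tau$ has defect at most $32\delta$.
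\end{enumerate}
\end{lem}
\begin{proof}
Let $U$ and $V$ be concatenations of four words from $\{A,B\}$. Sixteen transpositions of neighbours turn $UV$ into $VU$. So any two infinite concatenations differ by at most $16\delta$ on their first $2|A|$ places. The same holds from the right for left-infinite concatenations.

For (1), let $\omega$ be a tail of the concatenation which starts at a cut. Comparing $\omega$ with $A\omega$ gives $|\omega(s+|A|)-\omega(s)|\le16\delta$ for $0\le s<|A|$. Comparing it with $B\omega$ gives the same for $|B|$.

For (2), the words $\tau^L(a)$ and $\tau^L(b)$ differ only in their last letter. So the new pair is $(WA,WB)$ for some concatenation $W$, and we must compare $AWB$ with $BWA$. On the first $|A|$ and the last $|A|$ places they differ by at most $16\delta$. At any other place $s$ their entries are $W(s-|A|)$ and $W(s-|B|)$, which differ by at most $32\delta$ by (1).
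\end{proof}

\begin{lem}\label{lem:smooth}
Suppose that $(A,B)$ has defect at most $\delta$. For all large $m$, the pair obtained after $m$ steps $\varphi$ is within $\delta$, in the supremum norm, of a pair with defect at most $\delta/64$.
\end{lem}
\begin{proof}
Let $(A',B')$ be the new pair, let $N=|A'|+|B'|$ and $t=|A'|$, and regard $W=A'B'$ as a function on $\Z/N\Z$. Then $B'A'=W(\cdot+t)$. The words $\varphi^m(ab)$ and $\varphi^m(ba)$ differ only in the order of their last two letters. So $W(s+t)-W(s)$ has modulus at most $\delta$, and vanishes outside an interval $I$ of length $|A|+|B|$.

As $m\to\infty$, we have $|I|/N\to0$ and $t/N\to(\sqrt5-1)/2$, which is irrational. So for large $m$ no progression $s,s+t,\dots,s+63t$ meets $I$ twice. Put
\[
W'(s)=\frac1{64}\sum_{j=0}^{63}W(s+jt).
\]
Then $|W'(s)-W(s)|\le\delta$ and $|W'(s+t)-W'(s)|\le\delta/64$. Cutting $W'$ after $t$ places gives the required pair.
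\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Choose $m_0$ so large that $N=x_0+y_0$ satisfies $\delta:=2\pi/N<1/200$. Let $jx_0\equiv1\pmod N$, and define a pair at level $n_0$ by $(A_0B_0)(s)=e^{2\pi ijs/N}$. It has defect at most $\delta$, and its function $f_0$ takes every $N$-th root of unity as a value.

Suppose that we have a pair at level $n_k$ with defect at most $2^{-k}\delta$, and let $f_k$ be its function. Choose an even $L_k>x_k+y_k$, and then choose $m_{k+1}$ large. Lemmas \ref{lem:defect}(2) and \ref{lem:smooth} give a pair at level $n_{k+1}$ with defect at most $2^{-k-1}\delta$, whose function satisfies $\|f_{k+1}-f_k\|_\infty\le32\cdot2^{-k}\delta$. This defines the sequence \eqref{eq:directive}, and with it $Z$.

The $f_k$ converge to a continuous function $f$ on $Z$, with $\|f-f_k\|_\infty\le64\cdot2^{-k}\delta$. In particular $f$ is not constant. By Lemma \ref{lem:defect}(1),
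\[
\|f\circ\sigma^{x_k}-f\|_\infty\le144\cdot2^{-k}\delta.
\]
So the image $Y\subset\C^\Z$ of the map $z\mapsto(f(\sigma^iz))_{i\in\Z}$ is a nontrivial uniformly rigid factor of $Z$. It is not equicontinuous, by Lemma \ref{lem:wm}.

Finally, a clopen subset of a uniformly rigid system is invariant under a nonzero power of the map, and so defines a finite factor. By Lemma \ref{lem:wm} this factor is trivial. Hence $Y$ is connected.
\end{proof}

\end{document}
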